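# Sharp Fourier restriction estimates for three-dimensional quadratic manifolds of co-dimension at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to endpoints, the $L^p\to L^q$ Fourier restriction range of every three-dimensional quadratic manifold of co-dimension at least three. On the diagonal $p=q$ the range is exact, which proves a conjecture of Gan, Guth and Oh for these manifolds. We also obtain sharp diagonal estimates in all dimensions when the co-dimension is close to maximal.

## 1. Introduction

Fix $d\ge2$ and identify a real symmetric $d\times d$ matrix $A$ with the form $\xi\cdot A\xi$. An $n$-dimensional space $L=\langle Q_1,\dots,Q_n\rangle$ of such forms defines the manifold $\{(\xi,Q_1(\xi),\dots,Q_n(\xi))\}\subset\mathbb R^{d+n}$. Its extension operator is
$$E_Lf(h,A)=\int f(\xi)\,e(h\cdot\xi+\xi\cdot A\xi)\,d\xi,\qquad (h,A)\in\mathbb R^d\times L,$$
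where $e(t)=e^{2\pi it}$. The restriction problem asks for which $1\le p\le\infty$ and $1\le q<\infty$ one has
$$\|E_Lf\|_{L^q(\mathbb R^d\times L)}\lesssim\|f\|_p\quad\text{for all } f\text{ supported in }[0,1]^d.\tag{1.1}$$

Let $d=3$ and write $\xi=(x,y,z)$. Two spaces are *equivalent* if they differ by a real linear change of variables. Let $L^\perp$ be the orthogonal complement of $L$ for the pairing $\operatorname{tr}(AB)$.

- For $n=3$, put $\Delta=\det(\nabla Q_1,\nabla Q_2,\nabla Q_3)$. We call $L$ *nodal* if $\Delta\not\equiv0$ and every real singular point of the projective curve $\Delta=0$ has non-degenerate Hessian in an affine chart.
- For $n=4$, we call $L$ *generic* if a complex linear change of variables takes the complex span of $L^\perp$ to that of $x^2-z^2$ and $y^2-z^2$.
- For $n=5$, we write $L^\perp=\langle B\rangle$.

| Type | $L$ | $q_0$ | $\kappa$ | Extra condition |
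|---|---|---|---|---|
| 1 | $n=3$, nodal | $4$ | $3$ | |
| 2 | $\langle x^2,y^2+xz,yz\rangle$ | $13/3$ | $10/3$ | |
| 3 | $\langle xy,y^2\pm x^2,xz\rangle$ | $9/2$ | $7/2$ | |
| 4 | $n=4$, generic | $5$ | $11/3$ | |
| 5 | $\langle x^2-y^2,xy,xz,yz\rangle$; or $\langle x^2,xy\rangle\subsetneq L\subseteq\langle x^2,xy,yz,z^2+\iota y^2\rangle$ with $\iota\in\{0,\pm1\}$ | $5$ | $4$ | |
| 6 | $\langle x^2,xy,y^2+xz\rangle$, $\langle x^2,xy,y^2+xz,z^2\rangle$ | $16/3$ | $4$ | $\frac2p+\frac{14}q<3$ |
| 7 | $\langle x^2,xy,y^2+xz,yz\rangle$ | $11/2$ | $13/3$ | $\frac1p+\frac{10}q<2$ |
| 8 | $\langle x^2,xy,y^2\rangle$, $\langle x^2,xy,y^2,z^2\rangle$ | $6$ | $4$ | |
| 9 | $n\le4$ and $L\supseteq\langle x^2,xy,xz\rangle$; or $n=5$, $\operatorname{rank}B=2$ | $6$ | $5$ | |
| 10 | $n=5$, $\operatorname{rank}B=3$ | $6$ | $13/3$ | |
| 11 | $n=5$, $\operatorname{rank}B=1$ | $7$ | $5$ | |
| 12 | $n=6$ | $8$ | $5$ | |

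**Theorem 1.1.** *For $L$ in the table, (1.1) holds whenever $q>q_0$, $\frac1p+\frac\kappa q<1$, and the extra condition, if there is one, is satisfied.*

**Theorem 1.2.** *If $d=3$ and $n\ge3$, then $L$ is equivalent to a space in the table.*

**Theorem 1.3.** *Let $L$ be in the table. If $q\le q_0$, then $E_L\psi\notin L^q$ for every non-zero $\psi\in C_c^\infty$. If one of the other inequalities in Theorem 1.1 is strictly reversed, then (1.1) fails for bump functions adapted to rectangular boxes.*

Gan, Guth and Oh [GGO, §1.4] conjectured that (1.1) with $p=q$ can be tested on a single bump function, and that for general $(p,q)$ it can be tested on bump functions adapted to rectangular boxes. For $d=3$ and $n\ge3$, the theorems above prove the first conjecture. They prove the second apart from the slanted edges of the range, which we do not treat.

In higher dimensions we have the following result.

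**Theorem 1.4.** *Let $d\ge3$, $p=q$ and $n=\frac{d(d+1)}2-k$.*

1. *If $k=1$ and $L^\perp=\langle B\rangle$, then (1.1) holds exactly for $q>2d$ when $\operatorname{rank}B\ge2$, and exactly for $q>2d+1$ when $\operatorname{rank}B=1$.*
2. *If $k=2$, then for almost every $L$, (1.1) holds exactly for $q>2d-1$.*

Most of these estimates come from one criterion, valid for every quadratic manifold. For $\sigma\in GL_d(\mathbb R)$, let $J_L(\sigma)$ be the Jacobian of $A\mapsto\sigma^TA\sigma$ as a map from $L$ onto $L_\sigma=\sigma^TL\sigma$. With $d\sigma$ denoting Lebesgue measure on matrices, put
$$d\nu_q(\sigma)=\frac{|\det\sigma|^{q-d-2}}{J_L(\sigma)}\,d\sigma,\qquad \Sigma_\rho=\{\sigma:\|\rho^{-1}\sigma\|\le1\},$$
$$q_*=\max_{b=1,\dots,d}\ \min\Big(b+3,\ 2+\frac{2n}b\Big).$$
Thus $4\le q_*\le d+3$. For $d=3$ we have $q_*=5$ if $n=4$, and $q_*=16/3$ if $n=5$.

**Theorem 1.5.** *Let $q_1>q_*$ and $\theta\ge0$ satisfy $1+d\theta<q_1-q_*/2$. Suppose that*
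$$\nu_{q_1}(\Sigma_\rho)\lesssim|\det\rho|^\theta\quad\text{for all invertible }\rho\text{ with }\|\rho\|\le1.\tag{1.2}$$
*Then (1.1) holds for $q>q_1$ and $p>q_1/(1+\theta)$.*

Sharp ranges in higher co-dimension were previously known for special families. Christ [Ch] treated the non-degenerate case $d=n=2$. For $n=d(d+1)/2$, Mockenhaupt [Mo], Bak and Lee [BL], and Oberlin [Ob] proved (1.1) for
$$q>2d+2,\qquad \frac1p+\frac{d+2}q\le1.\tag{1.3}$$
This covers type 12 and implies the result for type 8. Type 1 yields to the classical bilinear argument. Guo and Oh [GO] and Duncan and Vargas [DV] studied $d=3$, $n=2$. Cao, Miao and Pang [CMP] obtained sharp ranges for monomial and related manifolds with $n\le d$, including some of types 1, 5 and 9. Estimates for arbitrary quadratic manifolds, in general not sharp, appear in [GOZZ] and [GGO].

**Outline of paper.** Sections 2 and 3 contain the classification and the lower bounds. After some reductions in Section 4, we prove the upper bounds of Theorems 1.1 and 1.4 in Sections 5–7, assuming Theorem 1.5.

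Section 8 proves Theorem 1.5 and contains the main new argument. At each point we rescale a convex set of frequencies that makes an extremal contribution. After rescaling, no hyperplane is significant. The rescaled manifold may be arbitrarily degenerate, but for exponents above $q_*$ there is a multilinear estimate that holds uniformly in $L$.

**Notation.** We write $\|\cdot\|$ for the operator norm of a matrix and $|\cdot|$ for its Hilbert–Schmidt norm. We put $\square=[-1,1]^d$ and often write $E$ for $E_L$. For $g(\xi)=a+\sigma\xi$ and $X=(h,A)$,
$$|E_Lf(X)|=|\det\sigma|\,|E_{L_\sigma}(f\circ g)(X_g)|,\qquad X_g=(\sigma^T(h+2Aa),\ \sigma^TA\sigma).\tag{1.4}$$
The map $X\mapsto X_g$ has Jacobian $|\det\sigma|J_L(\sigma)$. In particular, (1.1) is invariant under equivalence, and $[0,1]^d$ may be replaced by any cube.

## 2. Normal forms: Proof of Theorem 1.2

Only $n=3$ and $n=4$ need an argument. Call $L$ *tangential* if it contains $\ell^2$ and $\ell\ell'$ for independent real linear forms $\ell,\ell'$.

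### 2.1. Tangential spaces

Assume $x^2,xy\in L$ and compute modulo these two forms.

Suppose first that $L$ contains no non-zero form $\alpha y^2+\beta xz$. After enlarging $L$ if $n=3$, the remaining generators are $yz+a_1y^2+b_1xz$ and $z^2+a_2y^2+b_2xz$. The substitution $(y,z)\to(y-b_1x,z-a_1y)$ turns the first into $yz$. Adding a multiple of $x$ to $z$ and scaling $y$ turns the second, modulo $yz$, into $z^2+\iota y^2$. This is type 5.

Suppose next that $L$ contains $\alpha y^2+\beta xz\ne0$.

- If $\alpha=0$, we have type 9.
- If $\beta=0$, then $L\supseteq\langle x^2,xy,y^2\rangle$. A fourth generator can be taken to be $z\ell$, and then reduced to $z^2$ or $xz$. We get type 8 or 9.
- If $\alpha\beta\ne0$, scale so that $y^2+xz\in L$. For $n=3$ this is type 6. A fourth generator has the form $ay^2+byz+cz^2$. Adding multiples of $y$ and $x$ to $z$ reduces it to $z^2$ if $c\ne0$, and to $yz$ if $c=0\neq b$. These are types 6 and 7. If $b=c=0$ we have type 9.

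### 2.2. Non-tangential spaces with $n=4$

Let $L^\perp=\langle B_1,B_2\rangle$. If these two conics meet transversally at every common complex point, they meet in four points, no three collinear. Moving these points to $(\pm1,\pm1,1)$ shows that $L$ is generic.

Otherwise $B_1u$ and $B_2u$ are dependent at some common point $u$. Then $v\cdot B_1u=v\cdot B_2u=0$ for some $v$ independent of $u$. So the complex span of $L$ contains $\ell^2$ and $\ell\ell'$, where $\ell=u\cdot\xi$ and $\ell'=v\cdot\xi$.

If $u$ were a real point, $v$ could be chosen real and $L$ would be tangential. Hence we may assume $\ell=x+iy$. The form $\ell'$ involves $z$, since otherwise $L\supseteq\langle x^2,xy,y^2\rangle$. After scaling $\ell'$ and adding a multiple of $\ell$, it is real, and we may take $\ell'=z$. Thus $L=\langle x^2-y^2,xy,xz,yz\rangle$.

### 2.3. Non-tangential spaces with $n=3$

The Jacobian of two independent binary quadratic forms is non-zero, and it is divisible by $\ell$ exactly when $\ell^2$ lies in their span. Since the Jacobian of $(x^2,P)$ is $2x\,\partial_yP$, the Jacobian is a multiple of $\ell^2$ exactly when the span is $\langle\ell^2,\ell\ell'\rangle$.

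Suppose $L$ is not nodal. We may assume that $\Delta(x,y,1)$ vanishes at the origin together with its gradient and its Hessian determinant. Let $L_0$ consist of the forms in $L$ that do not involve $z$. These are the forms whose gradient vanishes at $e_3=(0,0,1)$, so $L_0\ne0$. Since $L$ is not tangential, $\dim L_0\le2$.

Suppose $\dim L_0=2$, and let $R$ be a third generator. Then $\Delta=\Delta_0(x,y)\,\partial_zR$, where the Jacobian $\Delta_0$ of $L_0$ is non-degenerate. Hence $\partial_zR(e_3)=0$, and we may write $R=xz+P(x,y)$. As $L_0\ne\langle x^2,xy\rangle$, subtracting an element of $L_0$ and shifting $z$ gives $R=xz$. Now $x^2\notin L_0$, so a shift of $y$ gives $L_0=\langle xy,y^2+bx^2\rangle$. Here $b\ne0$ because $L$ is not tangential. This is type 3.

Suppose $L_0=\langle P\rangle$ and $L=\langle P,R_1,R_2\rangle$. Then $\Delta=\nabla P\cdot N$, where $N=\nabla R_1\times\nabla R_2$ and $N(e_3)\ne0$. If $P$ had rank two, the vanishing of the linear part of $\Delta(x,y,1)$ would force $N(e_3)$ to be parallel to $e_3$. We could then take $R_1=xz$ and $R_2=yz$ modulo forms in $x,y$. The quadratic part of $\Delta(x,y,1)$ would be $-2P$, which is non-degenerate, a contradiction.

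So we may take $P=x^2$, and $\Delta=2xN_1$. The restrictions of $R_1,R_2$ to $x=0$ are independent, because $L$ is not tangential. Their Jacobian is $N_1(0,y,z)$, which is a multiple of $y^2$ by our assumption on $\Delta$. They therefore span $\langle y^2,yz\rangle$.

Adding multiples of $x$ to $y$ and $z$, we get $R_1=y^2+\alpha xy+\beta xz$ and $R_2=yz$ modulo $x^2$. Since $\dim L_0=1$ we have $\beta\ne0$, and we may scale it to 1. With $a=-\alpha/3$, the substitution
$$(y,z)\to(y+ax,\ z+ay-a^2x)$$
turns $R_1$ into $y^2+xz$ and $R_2$ into $yz+a(y^2+xz)$, modulo $x^2$. This is type 2. ∎

## 3. Lower bounds: Proof of Theorem 1.3

We prove the necessity in Theorem 1.4 at the same time. Put $D(A)=|\det(I+iA)|$.

**Lemma 3.1.** *For non-zero $\psi\in C_c^\infty$, $q\ge2$ and invertible $\sigma$,*
$$\|E(\psi\circ\sigma^{-1})\|_q^q\gtrsim_\psi|\det\sigma|^{q-1}\int_LD(\sigma^TA\sigma)^{1-q/2}\,dA.$$

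*Proof.* For every symmetric $A$, Plancherel's theorem gives
$$\|E\psi(\cdot,A)\|_2=\|\psi\|_2,\qquad \|(I+A^2)^{-1/2}h\,E\psi(h,A)\|_{L^2_h}\lesssim_\psi1.$$
So half of the $L^2$ mass lies in an ellipsoid of volume $O(D(A))$. Hölder's inequality gives $\|E\psi(\cdot,A)\|_q^q\gtrsim D(A)^{1-q/2}$. Now rescale and integrate in $A$. ∎

The lower bound is unchanged if $\sigma$ is replaced by $\sigma O$ with $O$ orthogonal. Hence all the examples below can be realized on rectangular boxes.

Let $V(T)=|\{A\in L:D(A)\le T\}|$. If $D^{-\gamma}$ is integrable, then $V(T)=o(T^\gamma)$. Since $E\psi$ is bounded, we conclude that
$$V(T)\gtrsim T^\gamma\text{ for large }T\quad\Longrightarrow\quad E\psi\notin L^q\text{ for }q\le2+2\gamma.\tag{3.1}$$

**Knapp examples.** Let $\sigma=\operatorname{diag}(\delta^{w_1},\delta^{w_2},\delta^{w_3})$ and $|w|=w_1+w_2+w_3$. Take

- $w=(1,1,1)$ for types 1, 4 and 10;
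- $w=(2,1,0)$ for types 2 and 7;
- $w=(1,1,0)$ for type 3 and for $\langle x^2-y^2,xy,xz,yz\rangle$;
- $w=(1,0,0)$ otherwise, with coordinates chosen so that $Be_1=0$ if $n=5$.

Adding the weights of the generators shows that $\{A\in L:|\sigma^TA\sigma|\lesssim1\}$ has measure $\gtrsim\delta^{-|w|(\kappa-1)}$. By Lemma 3.1, (1.1) forces $\frac1p+\frac\kappa q\le1$. On the same set,
$$D(A)=|\det\sigma|^{-2}\,|\det(\sigma^T\sigma+i\sigma^TA\sigma)|\lesssim\delta^{-2|w|}.$$
So $E\psi\notin L^q$ for $q\le\kappa+1$. This settles types 1, 2, 3, 5 and 9.

**Matrices of rank two.** Let $\dim L^\perp=k\in\{1,2\}$. For each two-plane $\Pi$, the matrices in $L$ with range in $\Pi$ form a space of dimension at least $3-k$. The semialgebraic set of pairs $(\Pi,A)$ with $A\ne0$ therefore has dimension at least $2d-1-k$.

It follows that either the matrices of rank two in $L$ form a cone of dimension at least $2d-1-k$, or those of rank one form a cone of dimension at least $d+1-k$. Within distance 1 of a matrix of rank $j$ and size at most $T$, we have $D\lesssim T^j$. In both cases $V(T)\gtrsim T^{(2d-1-k)/2}$, so $E\psi\notin L^q$ for $q\le2d+1-k$. This settles types 4 and 10, and the necessity in Theorem 1.4 unless $\operatorname{rank}B=1$.

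**Matrices close to rank one.** We have $D(A)\lesssim T$ provided that
$$T\le A_{11}\le2T,\qquad|A_{1j}|\lesssim T,\qquad |A_{ij}-A_{1i}A_{1j}/A_{11}|\lesssim1\quad(i,j\ge2).\tag{3.2}$$
For type 12 this gives $V(T)\gtrsim T^3$. If $\operatorname{rank}B=1$, take $L=\{A_{dd}=0\}$ and impose $|A_{1d}|\le T^{1/2}$. This gives $V(T)\gtrsim T^{d-1/2}$. By (3.1), these bounds settle types 11 and 12 and the remaining case of Theorem 1.4.

For types 6, 7 and 8, consider the forms
$$t_1x^2+2t_2xy+t_3(y^2+2\eta xz)+t_4R,\qquad0\le\eta\le1,$$
where $R=2yz$ for type 7, and $R=z^2$ or is absent otherwise. Let $0<a\le1$, $T\le t_1\le2T$, $|t_2|\le aT$ and $|t_3-t_2^2/t_1|\le1$. Then
$$\frac{\eta|t_2t_3|}{t_1}\lesssim1+\eta a^3T,\qquad\frac{\eta^2t_3^2}{t_1}\lesssim1+\eta^2a^4T.$$
For types 6 and 8, (3.2) holds if $\eta a^3T\le1$ and $|t_4|\le1$. For type 7, it holds if $\eta^2a^4T\le1$ and $|t_4-\eta t_2t_3/t_1|\le1$. The parameters $t$ fill a set of measure $\sim aT^2$.

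The choices $(\eta,a)=(1,T^{-1/3})$, $(1,T^{-1/4})$ and $(0,1)$ give $\gamma=\frac53$, $\frac74$ and $2$ in (3.1). These yield the values of $q_0$ for types 6, 7 and 8.

Finally, $\sigma=\operatorname{diag}(\eta,1,1)$ maps the family with parameter 1 to the family with parameter $\eta$, with Jacobian $\eta^3$ in $t$. Take $a=1$ and $T=\eta^{-j}$, where $j=1$ for type 6 and $j=2$ for type 7. Lemma 3.1 and (1.1) give
$$\eta^{q-4}\,T^{3-q/2}\lesssim\eta^{q/p}.$$
Letting $\eta\to0$, we obtain $\frac2p+\frac{14}q\le3$ and $\frac1p+\frac{10}q\le2$, respectively. ∎

## 4. Three reductions

First, if (1.1) holds for $L$, it holds for every subspace of $L$. Indeed, $E_Lf$ has Fourier support in a fixed ball, so its $L^q$ norm on a subspace is controlled by its full $L^q$ norm.

Second, by Hölder's inequality and interpolation with the $L^1\to L^\infty$ bound, it suffices to prove (1.1) at points arbitrarily close to the corners of the range. Type 12 is (1.3). For the other types the corners $(p,q)$ are as follows.

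| 1, 2, 3, 5, 9 | 4 | 6 | 7 | 8 | 10 | 11 |
|---|---|---|---|---|---|---|
| $(q_0,q_0)$ | $(\frac{15}4,5)$ | $(\frac{16}3,\frac{16}3)$, $(3,6)$ | $(\frac{11}2,\frac{11}2)$, $(\frac{17}4,\frac{17}3)$ | $(3,6)$ | $(\frac{18}5,6)$ | $(\frac72,7)$ |

Third, we use Tao's epsilon removal lemma [Ta], in the form for arbitrary co-dimension given in [GO, Theorem 4.1]. Its hypothesis of polynomial Fourier decay holds for every $L$, by van der Corput's lemma when $|A|\gtrsim|h|$ and by integration by parts otherwise.

**Lemma 4.1.** *Let $2\le p\le\tilde q$. Suppose that $\|Ef\|_{L^{\tilde q}(B_R)}\lesssim_\epsilon R^\epsilon\|f\|_p$ for all $\epsilon>0$, $R\ge1$ and $f$ supported in $[0,1]^d$. Then (1.1) holds for every $q>\tilde q$.*

## 5. Proof of Theorem 1.1: Types 1, 2 and 3

Let $q>4$ and $r=q/2$, so that $1<r'<2$. The map $(\xi,\xi')\mapsto(\xi+\xi',Q(\xi)+Q(\xi'))$, where $Q=(Q_1,Q_2,Q_3)$, has Jacobian $|\Delta(\xi-\xi')|$. By Bézout's theorem it has bounded multiplicity off its critical set. The Hausdorff–Young inequality gives
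$$\|Ef_1Ef_2\|_r^{r'}\lesssim\iint|f_1(\xi)|^{r'}|f_2(\xi')|^{r'}|\Delta(\xi-\xi')|^{1-r'}\,d\xi\,d\xi'.$$
Suppose that $f_i$ is supported in a compact set $S_i$, and that $|\Delta|^{-\alpha}\in L^1(S_1-S_2)$ for all $0<\alpha<1$. Since $2r'<q$, Young's inequality gives
$$\|Ef_1Ef_2\|_{q/2}\lesssim\|f_1\|_q\|f_2\|_q.\tag{5.1}$$
For type 1, $|\Delta|^{-\alpha}$ is locally integrable by the Morse lemma and homogeneity. Taking $f_1=f_2$ finishes this case.

For types 2 and 3 we use the anisotropic broad–narrow argument of Guo and Oh [GO, §5]. Here $\Delta$ is a multiple of $x(2y^2-xz)$ or of $x(y^2\mp x^2)$. Its real zeros off the $z$-axis are simple, so $|\Delta|^{-\alpha}$ is locally integrable off that axis.

Let $w$ be the weight from Section 3, and let $K$ be a large integer. Partition $[0,1]^3$ into boxes $\tau$ of size $K^{-w_1}\times K^{-w_2}\times1$, and put $f_\tau=f1_\tau$. Comparing with the largest term gives
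$$|Ef|\le9\max_\tau|Ef_\tau|+K^{|w|}\max_{\operatorname{dist}(\tau,\tau')>0}|Ef_\tau Ef_{\tau'}|^{1/2}.$$
The estimate (5.1) applies to every pair in the second term.

Let $M(R)$ be the best constant in $\int_{|A|\le R}\int|Ef|^q\,dh\,dA\le M(R)\|f\|_q^q$. It is finite by the Hausdorff–Young inequality. The matrix $\sigma=\operatorname{diag}(K^{-w_1},K^{-w_2},1)$ satisfies $L_\sigma=L$, $\|\sigma\|\le1$ and $J_L(\sigma)=K^{-|w|(\kappa-1)}$. Applying (1.4) to each $f_\tau$, we get
$$M(R)\le C_qK^{-|w|(q-\kappa-1)}M(R)+C_{q,K}.$$
If $q>\kappa+1=q_0$ and $K$ is large, then $M(R)$ is bounded independently of $R$. ∎

## 6. Proof of Theorem 1.1: Types 6, 7 and 8

By Section 4 we may assume $n=4$.

### 6.1. The corner $(3,6)$

Let $L=\langle x^2,xy,y^2+\beta xz,z^2\rangle$, with coordinates $t_1,\dots,t_4$. Let $E'$ be the extension operator of $\langle x^2,xy,y^2\rangle$ in two variables. Then
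$$Ef=\int e(h_3z+t_4z^2)\,\big(E'f(\cdot,\cdot,z)\big)(h_1+\beta t_3z,h_2,t_1,t_2,t_3)\,dz.$$
Let $q>6$. Apply the $L^3\to L^q$ estimate for the parabola [Zy] in $(h_3,t_4)$, and then Minkowski's inequality. The shear in $h_1$ preserves measure, so (1.3) with $d=2$ gives $\|Ef\|_q\lesssim\|f\|_3$.

### 6.2. The other corners

Write $\sigma=TO$, where $O$ is orthogonal and
$$T(x,y,z)=(\delta_1x,\ ax+\delta_2y,\ cx+by+\delta_3z),\qquad\delta_i>0.$$
Gram–Schmidt on the rows gives $d\sigma=C\delta_1^2\delta_2\,dT\,dO$. Also $J_L(\sigma)=J_L(T)$. Composition with $T$ preserves $\langle x^2,xy\rangle$, where it has determinant $\delta_1^3\delta_2$. Modulo this space it acts by
$$\begin{aligned}y^2+xz&\mapsto\delta_2^2\,y^2+\delta_1\delta_3\,xz,\\ yz&\mapsto b\delta_2\,y^2+a\delta_3\,xz+\delta_2\delta_3\,yz,\\ z^2&\mapsto b^2\,y^2+2c\delta_3\,xz+2b\delta_3\,yz+\delta_3^2\,z^2.\end{aligned}$$
Let $\bar J$ be the largest absolute value of a $2\times2$ minor of the two relevant rows. Then $J_L(T)\sim\delta_1^3\delta_2\bar J$, so
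$$d\nu_q\sim(\delta_1\delta_2\delta_3)^{q-5}(\delta_1\bar J)^{-1}\,dT\,dO.$$

For type 6,
$$\delta_1\bar J\gtrsim\delta_1\delta_3(\delta_2^2+\delta_1\delta_3)(|b|+\delta_3)\ge(\delta_1\delta_2\delta_3)^{4/3}(|b|+\delta_3).$$
Hence $\nu_q(\Sigma_I)<\infty$ for $q>16/3$, and Theorem 1.5 applies with $\theta=0$.

For type 7 and $0<\alpha<1$,
$$\bar J\gtrsim\delta_2\delta_3\big(\delta_1\delta_3+|a\delta_2-b\delta_1|\big)\ge\delta_2\delta_3(\delta_1\delta_3)^\alpha|a\delta_2-b\delta_1|^{1-\alpha}.$$
We may take $\rho$ lower triangular, with diagonal entries $r_i\in(0,1]$. On $\Sigma_\rho$ we have $\delta_i\le r_i$. Given the $\delta_i$, the entries $a$ and $b$ lie in intervals of lengths $2r_2$ and $2r_3$. Given also $a$, the entry $c$ lies in an interval of length $2r_3$. Integrating in $c$, $a$ and $b$, we obtain
$$\nu_q(\Sigma_\rho)\lesssim r_2^\alpha r_3^2\int_{\delta_i\le r_i}(\delta_1\delta_3)^{q-6-\alpha}\delta_2^{q-7+\alpha}\,d\delta\lesssim r_1^{q-5-\alpha}r_2^{q-6+2\alpha}r_3^{q-3-\alpha},$$
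provided that $q>\max(5+\alpha,6-\alpha)$.

With $\alpha=1/2$ this is (1.2) for $q_1>11/2$ and $\theta=0$. With $\alpha=1/3$ it is (1.2) for $q_1>17/3$ and $\theta=1/3$. Theorem 1.5 gives both corners. ∎

## 7. Proof of Theorems 1.1 and 1.4: Nearly maximal co-dimension

Let $L^\perp=\langle B_1,\dots,B_k\rangle$ with $k\in\{1,2\}$, and put $\mathbf B=B_1\wedge\dots\wedge B_k$. Let $\mathbf B^\sigma$ be the wedge product of the matrices $\sigma^{-1}B_i\sigma^{-T}$. Note that $|\mathbf B^\sigma|\ge|\mathbf B|$ when $\|\sigma\|\le1$.

On all symmetric matrices, the map $A\mapsto\sigma^TA\sigma$ has determinant $(\det\sigma)^{d+1}$ and inverse adjoint $B\mapsto\sigma^{-1}B\sigma^{-T}$. Jacobi's identity for complementary minors gives $J_L(\sigma)=|\det\sigma|^{d+1}|\mathbf B^\sigma|/|\mathbf B|$. Therefore
$$\nu_q(\Sigma_\rho)=|\mathbf B|\,|\det\rho|^{q-d-3}I_q(\mathbf B^\rho),\qquad I_q(\mathbf B):=\int_{\|\sigma\|\le1}\frac{|\det\sigma|^{q-2d-3}}{|\mathbf B^\sigma|}\,d\sigma.\tag{7.1}$$
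Define $\omega(u)=u\cdot B_1u$ if $k=1$, and
$$\omega(u)=(u\cdot B_1u)B_2u-(u\cdot B_2u)B_1u\quad\text{if }k=2.$$

**Lemma 7.1.** *If $0<\alpha<1$ and $q>2d+2-(k+1)\alpha$, then, uniformly in $\mathbf B$,*
$$I_q(\mathbf B)\lesssim|\mathbf B|^{\alpha-1}\int_{S^{d-1}}|\omega(u)|^{-\alpha}\,du.$$

*Proof.* Write $\sigma=O\operatorname{diag}(\delta_1,\dots,\delta_d)O'$ with $\delta_1\le\dots\le\delta_d\le1$, and let $u_j$ be the columns of $O$. The density of $d\sigma$ in these coordinates is $C\prod_{i<j}(\delta_j^2-\delta_i^2)\lesssim\prod_j\delta_j^{2j-2}$. The matrix entries in positions $(1,1)$ and $(1,2)$ show that
$$|\mathbf B^\sigma|\gtrsim\delta_1^{-2}|\omega(u_1)|\quad(k=1),\qquad|\mathbf B^\sigma|\gtrsim\delta_1^{-3}\delta_2^{-1}|\omega(u_1)\cdot u_2|\quad(k=2).$$
Multiply the power $\alpha$ of this bound by the power $1-\alpha$ of $|\mathbf B^\sigma|\ge|\mathbf B|$. The integral in $O$ is then a constant times $\int|\omega|^{-\alpha}$. For $k=2$ this uses $\omega(u)\perp u$ and $\alpha<1$.

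The integral in $\delta$ converges if
$$q-2d-2+(k+1)\alpha>0\quad\text{and}\quad j(q-2d-3+j)+2k\alpha>0\quad(2\le j\le d).$$
For $k=1,2$ the first inequality implies the others. ∎

### 7.1. The case $k=1$

Order the eigenvalues of $B$ so that $|b_1|\ge|b_2|\ge\cdots$. For $\alpha<1$, the integral of $|v_1^2\pm v_2^2+c|^{-\alpha}$ over $[-1,1]^2$ is bounded uniformly in $c$. Rescaling one variable gives $\int|\omega|^{-\alpha}\lesssim|b_1|^{-\alpha}|b_1/b_2|^{1/2}$ when $b_2\neq0$. When $B$ has rank one we use $\alpha<1/2$ instead. Lemma 7.1 yields
$$I_q(B)\lesssim\begin{cases}|b_1b_2|^{-1/2},&\operatorname{rank}B\ge2,\ q>2d,\\ |b_1|^{-1},&\operatorname{rank}B=1,\ q>2d+1.\end{cases}$$
Since $q_*\le d+3\le2d$, Theorem 1.5 with $\theta=0$ proves Theorem 1.4(1).

Now let $d=3$. We have just treated type 9 with $n=5$. If $L$ has type 9 and $n\le4$, then $L^\perp$ is a space of forms in $y,z$ of dimension at least two. It contains a form of rank two, so this case follows by passing to a subspace.

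If $\operatorname{rank}B=3$, then $I_q(B^\rho)\lesssim|\det B^\rho|^{-1/3}\sim|\det\rho|^{2/3}$. By (7.1), (1.2) holds for $q_1>6$ and $\theta=2/3$. If $\operatorname{rank}B=1$, then $I_q(B^\rho)\lesssim1$, and (1.2) holds for $q_1>7$ and $\theta=1$. In both cases $1+3\theta<q_1-8/3$. This gives types 10 and 11.

### 7.2. The case $k=2$

Here $q_*\le2d-1$. By Lemma 7.1 and Theorem 1.5, (1.1) holds for $p=q>2d-1$ as soon as
$$\int_{S^{d-1}}|\omega|^{-\alpha}<\infty\quad\text{for all }0<\alpha<1.\tag{7.2}$$
For orthonormal $u_1,u_2$, the quantity $\omega(u_1)\cdot u_2$ is a $2\times2$ determinant in four independent linear coordinates of $(B_1,B_2)$. Its absolute value to the power $-\alpha$ is locally integrable in $(B_1,B_2)$, uniformly in $u_1,u_2$. By Fubini's theorem, (7.2) holds for almost every $L$. This proves Theorem 1.4(2).

For type 5 with $n=4$, the space $L^\perp$ is $\langle x^2+y^2,z^2\rangle$ or $\langle xz,y^2-\iota z^2\rangle$. One component of $\omega$ is then $(x^2+y^2)z$ or $xyz$, so (7.2) holds. The case $n=3$ follows by passing to a subspace.

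It remains to treat type 4. For the pair $x^2-z^2$, $y^2-z^2$ we compute
$$\omega=-\big(x(y^2-z^2),\ y(z^2-x^2),\ z(x^2-y^2)\big),$$
$$\det D\omega=3(x^2-y^2)(y^2-z^2)(z^2-x^2),\qquad \omega_1+\omega_2+\omega_3=-(x-y)(y-z)(z-x).$$
Thus $(\det D\omega)^2$ is a non-zero multiple of $\prod(\pm\omega_1\pm\omega_2+\omega_3)$. A change of variables $g$ replaces $\omega(u)$ by $g^T\omega(gu)$. Hence for every generic $L$,
$$|\det D\omega|\sim\prod_{i=1}^4|\ell_i(\omega)|^{1/2},$$
where the $\ell_i$ are complex linear forms, any three of them independent.

From three independent complex forms one can select real or imaginary parts that are independent. So $|\ell_i\ell_j\ell_l|^{-\beta}$ is locally integrable on $\mathbb R^3$ for $\beta<1$. Hölder's inequality over the four triples shows that $\prod|\ell_i|^{-1/2}\in L^t_{\rm loc}$ for every $t<3/2$.

Let $\mathbb B$ be the unit ball and $\|\rho\|\le1$. The area formula, Bézout's theorem and Hölder's inequality give
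$$|\omega^{-1}(\rho\mathbb B)|\lesssim\int_{\rho\mathbb B}\prod_i|\ell_i|^{-1/2}\lesssim_\epsilon|\det\rho|^{1/3-\epsilon}.$$
The cubic map associated with $\mathbf B^\rho$ is $\omega^\rho(u)=\rho^{-1}\omega(\rho^{-T}u)$. In polar coordinates,
$$\int_{S^2}|\omega^\rho|^{-1}=3\,|\{|\omega^\rho|\le1\}|=3\,|\det\rho|\,|\omega^{-1}(\rho\mathbb B)|\lesssim|\det\rho|^{4/3-\epsilon}.$$
Lemma 7.1, Hölder's inequality and (7.1) now give
$$\nu_q(\Sigma_\rho)\lesssim|\det\rho|^{q-6+\alpha(4/3-\epsilon)}\qquad(q>8-3\alpha).$$
Taking $\alpha$ close to 1 and $\epsilon$ small, we obtain (1.2) for every $q_1>5$ with $\theta=1/3$. Since $2<q_1-5/2$, Theorem 1.5 gives the corner $(\frac{15}4,5)$. ∎

## 8. Proof of Theorem 1.5

### 8.1. A multilinear estimate that is uniform in $L$

Put $\pi_\xi(h,A)=h+2A\xi$. This is the gradient at $\xi$ of the polynomial $h\cdot\xi+\xi\cdot A\xi$.

**Lemma 8.1.** *Let $r>q_*/2$, and let $m$ be large in terms of $r,d,n$. Suppose that any $d+1$ of the points $\xi_1,\dots,\xi_m$ are affinely independent. Then every subspace $V\subset\mathbb R^d\times L$ satisfies*
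$$\dim V\le\frac rm\sum_{j=1}^m\dim\pi_{\xi_j}V.\tag{8.1}$$

*Proof.* We begin with a claim. Let $W$ be a space of symmetric $(d+1)\times(d+1)$ matrices. Let $Z$ be a set of at least $(l+1)(d+1)$ vectors, any $d+1$ of them independent. If $\dim W\zeta\le l$ for all $\zeta\in Z$, then $\dim W\le l(l+1)/2$.

This is clear for $l=0$. If $l\ge1$ and $W\ne0$, choose $\zeta_1\in Z$ with $W\zeta_1\ne0$. The space $W_1=\{S\in W:S\zeta_1=0\}$ has co-dimension at most $l$ in $W$. At most $d$ vectors of $Z$ are orthogonal to $W\zeta_1$. For every other $\zeta\in Z$, symmetry gives $W\zeta\not\subset\zeta_1^\perp$ and $W_1\zeta\subset\zeta_1^\perp$. Hence $\dim W_1\zeta\le l-1$, and the claim follows by induction.

Let $m_0=(d+1)(d+2)$, and let $b$ be the $m_0$-th smallest of the numbers $\dim\pi_{\xi_j}V$. Adjoin the constants to the space of polynomials $V$ and homogenize. This gives a space $W$ of symmetric matrices with $\dim W=\dim V+1$.

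For $\zeta=(1,\xi)$, the vector $S\zeta$ is determined by the value and the gradient of the polynomial at $\xi$. So the claim applies with $l=b+1$, and $\dim V\le b(b+3)/2$. Also $\dim V\le n+b$, because $\pi_\xi$ is injective on $\{A=0\}$. Thus $\dim V\le q_*b/2$. The right side of (8.1) is at least $r(1-m_0/m)b$, which suffices for large $m$. ∎

Call sets $\tau_1,\dots,\tau_m\subset\square$ *$c$-transverse* if any $d+1$ points taken from distinct $\tau_j$ span a simplex of volume at least $c$. The next result is a uniform version of the multilinear estimates in [BBFL] and [GGO]. The induction in its proof is in the manner of Guth [Gu2] and Bejenaru [Be].

**Proposition 8.2.** *Let $s>q_*$, and let $m\ge s$ be large in terms of $s,d,n$. If the $f_j$ are supported in $c$-transverse sets $\tau_j$, then*
$$\int_{B_R}\prod_{j=1}^m|E_Lf_j|^{s/m}\lesssim_{\epsilon,c,s,m}R^\epsilon\prod_{j=1}^m\|f_j\|_2^{s/m},$$
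*uniformly over all $n$-dimensional spaces $L$.*

*Proof.* Put $r=s/2$ and $N=d+n$. For points $\xi_j\in\tau_j$, put $\pi_j=\pi_{\xi_j}$. Under condition (8.1), Maldague's inequality [Ma, Theorem 2] states that
$$\int_{B_K}\prod_j\Big(\sum_{T\in\mathbb T_j}1_T\Big)^{r/m}\lesssim_\epsilon K^\epsilon\prod_j(\#\mathbb T_j)^{r/m}.$$
Here $\mathbb T_j$ is any finite family of unit neighbourhoods of affine $n$-planes whose directions lie in a fixed small neighbourhood of $\ker\pi_j$. The set of all $L$ and all $c$-transverse tuples of points is compact, so the constant can be taken uniform.

Non-negative weights can be inserted by repeating planes. Let $\mu_j$ be probability measures on $\mathbb R^d$ and let $H\ge1$. Give the plane $\pi_j^{-1}(y)$, for $y\in d^{-1}\mathbb Z^d$, the weight $\mu_j(B(y,CH))$. We obtain
$$\sum_{X\in N^{-1}\mathbb Z^N,\ |X|\le2K}\ \prod_j\mu_j\big(B(\pi_jX,4H)\big)^{r/m}\lesssim_\epsilon K^\epsilon H^{dr}.\tag{8.2}$$

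Fix a small $\eta>0$, let $R$ be large, and put $K=R^\eta$, $H=R^{\eta^2}$ and $l_0=\lceil1/\eta\rceil$. At a cost of $K^{O(1)}$, we may assume that $f_j$ is supported in $B(\xi_j,1/K)$ for some $\xi_j\in\tau_j$.

For $1\le l\le l_0$, let $M_l$ be the best constant in the desired inequality on balls of radius $K^l$, for functions supported in $B(\xi_j,(1+l_0-l)/K)$. By modulation, the centre of the ball does not matter. Trivially $M_l\lesssim K^{lN}$. We will show that
$$M_{l+1}\lesssim K^\eta H^{dr}M_l+1.\tag{8.3}$$
Iterating from $l=1$ then gives $M_{l_0}\lesssim R^{O(\eta)}$, which proves the proposition.

Let $t=K^l$, and let the $f_j$ be admissible for $M_{l+1}$, with $\|f_j\|_2=1$. Put $g_j=Ef_j(\cdot,0)$ and $d\mu_j=|g_j|^2dy$. Cover $B(0,Kt)$ by the balls $B(X,t)$ with $X\in tN^{-1}\mathbb Z^N$ and $|X|\le2Kt$.

Take a Schwartz function $\phi$ with integral 1 and Fourier support in the unit ball. Put
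$$\chi_{j,X}=1_{B(\pi_jX,3Ht)}*t^{-d}\phi(\cdot/t),\qquad f_{j,X}=\widehat{\chi_{j,X}\,g_j}.$$
Since $1/t\le1/K$, the functions $f_{j,X}$ are admissible for $M_l$. Call a quantity *negligible* if it is $O(R^{-C})$ for every $C$. Up to a negligible error,
$$\|f_{j,X}\|_2^2\lesssim\mu_j\big(B(\pi_jX,4Ht)\big).$$

We claim that $Ef_j-Ef_{j,X}$ is negligible on $B(X,t)$. At a point $(h,A)$ of this ball it equals $\big(((1-\chi_{j,X})g_j)*k_A\big)(h)$. Here $k_A=E\chi(\cdot,A)$, where $\chi$ is a bump function adapted to $B(\xi_j,2l_0/K)$ and equal to 1 on $B(\xi_j,l_0/K)$.

For $y\in B(\pi_jX,2Ht)$, the factor $1-\chi_{j,X}(y)$ is negligible. For the other $y$ we have $|h+2A\xi_j-y|\ge Ht$, whereas $|A|/K\lesssim t$. Integration by parts gives, for every $C$,
$$|k_A(h-y)|\lesssim_C\big(|h+2A\xi_j-y|/K\big)^{-C}.$$
The claim follows from the Cauchy–Schwarz inequality.

Apply the definition of $M_l$ on each ball $B(X,t)$, and sum using (8.2) rescaled by $t$. This proves (8.3). ∎

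### 8.2. Choosing a convex set

The next proposition replaces the iteration in the broad–narrow method of Bourgain and Guth [BG] by a single extremal choice, in the spirit of Wolff's two-ends reduction [Wo]. An iteration over axis-parallel boxes, for a related purpose, appears in [CMP].

**Proposition 8.3.** *Let $q>q_1>s>q_*$. There is $\Lambda=\Lambda(d)$ such that every bounded $f$ supported in $[0,1]^d$ satisfies*
$$\int_{B_R}|Ef|^q\lesssim_\epsilon R^\epsilon\int_{\|\sigma\|\le\Lambda}\int_{\mathbb R^d}\|f(a+\sigma\,\cdot)\|_{L^2(\square)}^s\,\|f(a+\sigma\,\cdot)\|_{L^1(\square)}^{q-s}\,da\,d\nu_{q_1}(\sigma).$$

*Proof.* We may assume $B_R$ is centred at the origin. Put $\beta=1-q_1/q$. Fix $m\ge q$ as in Proposition 8.2, and an integer $l>dm/q$. For a convex body $\mathcal C$, define
$$\|\varphi\|_{\mathcal C}=\max_{0\le i\le l}\ \sup\{|D^i\varphi(\xi)(v_1,\dots,v_i)|:\ \xi\in\mathbb R^d,\ v_1,\dots,v_i\in\mathcal C-\mathcal C\}.$$
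This norm does not increase when $\mathcal C$ shrinks.

*Step 1: the extremal set.* Fix $X$ with $Ef(X)\ne0$, and let
$$M=\sup|\mathcal C|^{-\beta}|E(f\varphi)(X)|.$$
The supremum is over convex bodies $\mathcal C\subset[-2,2]^d$ and smooth $\varphi$ supported in $\mathcal C$ with $\|\varphi\|_{\mathcal C}\le1$. We have $|Ef(X)|\lesssim M$, and $M<\infty$ because $f$ is bounded. Choose a pair $(\mathcal C,\varphi)$ whose value is at least $M/2$.

Let $G$ be the set of affine maps $g(\xi)=a+\sigma\xi$ such that
$$g\big(B(0,\tfrac1{4d})\big)\subset\mathcal C\subset g\big(B(0,1)\big).$$
By John's theorem, $G$ contains a left translate of a fixed neighbourhood of the identity. Its measure for the left Haar measure $dg=|\det\sigma|^{-d-1}da\,d\sigma$ is therefore $\gtrsim1$. Every $g\in G$ satisfies
$$|a|,\ \|\sigma\|\le\Lambda,\qquad|\det\sigma|\sim|\mathcal C|,\qquad\|\varphi\circ g\|_{C^l}\lesssim1.$$
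Fix $g\in G$.

*Step 2: hyperplanes are insignificant.* Let $\ell_1,\ell_2,\dots$ be the signed distances to at most $2^m$ hyperplanes. Fix a smooth $\chi$ that equals 1 on $[-1,1]$ and is supported in $[-2,2]$. Put $\psi_i=\chi(\ell_i\circ g^{-1}/w)$, where $w>0$ is small.

For a non-empty set $I$ of indices, $\varphi_I=\varphi\prod_{i\in I}\psi_i$ is supported in the convex set
$$\mathcal C_I=\mathcal C\cap\bigcap_{i\in I}g(\{|\ell_i|\le2w\}).$$
We have $|\mathcal C_I|\lesssim w|\mathcal C|$. By the Leibniz rule, $\|\varphi_I\|_{\mathcal C_I}\lesssim1$, with a constant independent of $w$. The definition of $M$ gives
$$|E(f\varphi_I)(X)|\lesssim M|\mathcal C_I|^\beta\lesssim w^\beta|E(f\varphi)(X)|.$$
Fix $w$ small in terms of $\beta,l,m,d$. Expanding the product shows that $\varphi'=\varphi\prod_i(1-\psi_i)$ satisfies
$$|E(f\varphi')(X)|\ge\tfrac12|E(f\varphi)(X)|.\tag{8.4}$$

*Step 3: transverse cubes.* Partition $\square$ into cubes of a fixed side length that is small in terms of $w$. We select cubes $\tau_1,\dots,\tau_m$ one at a time.

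Suppose $\tau_1,\dots,\tau_{j-1}$ have been selected. Through each non-empty set of at most $d$ of their centres, choose a hyperplane. Let $\varphi_j$ be the function $\varphi'$ associated with these hyperplanes. By (8.4) and pigeonholing, some cube $\tau_j$ satisfies
$$|Ef(X)|\lesssim|\det\sigma|^{-\beta}\,|E(f\varphi_j1_{g(\tau_j)})(X)|.\tag{8.5}$$
This cube meets the support of $\varphi_j\circ g$, so its centre is at distance at least $w/2$ from all the chosen hyperplanes. Any $d+1$ of the $m$ centres thus span a simplex of volume at least $(w/2)^d/d!$. The cubes are therefore $c$-transverse for a fixed $c>0$.

Expand $\varphi_j\circ g$ in a Fourier series on $\square$. Its coefficient at $y\in\frac12\mathbb Z^d$ is $O((1+|y|)^{-l})$. Apply (1.4) to (8.5), take the geometric mean over $j$, and use $q/m\le1$. This gives
$$|Ef(X)|^q\lesssim|\det\sigma|^{q_1}\sum_{\tau_1,\dots,\tau_m}\ \sum_{y_1,\dots,y_m}\ \prod_{j=1}^m\frac{\big|E_{L_\sigma}\big((f\circ g)1_{\tau_j}e(y_j\cdot)\big)(X_g)\big|^{q/m}}{(1+|y_j|)^{lq/m}},\tag{8.6}$$
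where the first sum is over the finitely many $c$-transverse tuples of cubes.

*Step 4: integration.* The right side of (8.6) involves neither $\mathcal C$ nor $\varphi$. Average it over $g\in G$, and enlarge the domain of integration to $\{|a|,\|\sigma\|\le\Lambda\}$, which does not depend on $X$. Then integrate over $X\in B_R$.

The map $X\mapsto X_g$ sends $B_R$ into $B_{CR}$ and has Jacobian $|\det\sigma|J_L(\sigma)$. Use Proposition 8.2 for $L_\sigma$ on the power $s/m$ of each factor, and the $L^1\to L^\infty$ bound on the remaining power $(q-s)/m$. The sums in $y_j$ converge because $lq/m>d$. Finally,
$$|\det\sigma|^{q_1-1}J_L(\sigma)^{-1}\,dg=da\,d\nu_{q_1}(\sigma).\qquad∎$$

### 8.3. Summing over the boxes

For a set $S$ of finite measure, put $\lambda_S(a,\sigma)=|S\cap(a+\sigma\square)|/|\sigma\square|$. The idea of deriving bounds for averaging operators from an endpoint multilinear Kakeya inequality appears in Gressman [Gr].

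**Lemma 8.4.** *Let $\theta\ge0$. Let $\mu$ be a finite measure on a bounded set of invertible matrices, with $\mu(\Sigma_\rho)\lesssim|\det\rho|^\theta$ for all invertible $\rho$. Then for $t>1+d\theta$,*
$$\iint\lambda_S(a,\sigma)^t\,da\,d\mu(\sigma)\lesssim|S|^{1+\theta}.$$

*Proof.* For $\theta=0$ this follows from $\lambda_S\le1$ and $\int\lambda_S\,da=|S|$. Let $\theta>0$. Put $\Omega=\{\lambda_S>\lambda\}$, and write $|\Omega|$ for its measure with respect to $da\,d\mu$, which is finite. It suffices to prove
$$|\Omega|\lesssim\lambda^{-1-d\theta}|S|^{1+\theta}.\tag{8.7}$$

For $\xi\in\mathbb R^d$, define a measure $\mu_\xi\le\mu$ by
$$d\mu_\xi(\sigma)=\Big(\frac1{|\sigma\square|}\int1_\Omega(a,\sigma)1_{a+\sigma\square}(\xi)\,da\Big)d\mu(\sigma).$$
Let $F(\xi)$ be its total mass. Then $\int_SF\ge\lambda|\Omega|$. Put
$$Y(\xi)=\sum_{i_1,\dots,i_d}\int|\det(\sigma_1e_{i_1},\dots,\sigma_de_{i_d})|\,d\mu_\xi(\sigma_1)\cdots d\mu_\xi(\sigma_d).$$

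We use the endpoint multilinear Kakeya inequality [Gu1, BG], in the form of [CV, Theorem 1]. For infinite tubes $T$ of radius 1, with unit directions $v_T$ and weights $c_T\ge0$, it states that
$$\int\Big(\sum_{T_1,\dots,T_d}|\det(v_{T_1},\dots,v_{T_d})|\prod_jc_{T_j}1_{T_j}\Big)^{\frac1{d-1}}\lesssim\Big(\sum_Tc_T\Big)^{\frac d{d-1}}.$$
By scaling and approximation, it extends to continuous superpositions of cylinders with convex cross-sections. On the right side, each weight is then multiplied by the area of the cross-section.

The box $a+\sigma\square$ lies in a cylinder with direction $\sigma e_i$ and cross-sectional area $|\sigma\square|/(2|\sigma e_i|)$. Give this cylinder the weight $|\sigma e_i|/|\sigma\square|$, sum over $i$, and integrate over $\Omega$. We obtain
$$\int Y^{1/(d-1)}\lesssim|\Omega|^{d/(d-1)}.\tag{8.8}$$

Fix $\xi$ with $F=F(\xi)>0$. The zonoid with support function $u\mapsto\int\sum_i|u\cdot\sigma e_i|\,d\mu_\xi$ has volume $2^dY(\xi)/d!$. By John's theorem it lies in an ellipsoid $\rho B(0,1)$ with $|\det\rho|\lesssim Y(\xi)$. Evaluating the support function at the rows of $\rho^{-1}$ gives
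$$\int\|\rho^{-1}\sigma\|\,d\mu_\xi(\sigma)\le d.$$
So at least half of the mass of $\mu_\xi$ lies in $\Sigma_{2d\rho/F}$. The hypothesis on $\mu$ gives $F\lesssim(F^{-d}Y)^\theta$, that is, $F^{(1+d\theta)/\theta}\lesssim Y$.

Put $r=\frac{1+d\theta}{(d-1)\theta}>1$. By Hölder's inequality and (8.8),
$$\lambda|\Omega|\le|S|^{1-1/r}\|F\|_r\lesssim|S|^{\frac{1+\theta}{1+d\theta}}\,|\Omega|^{\frac{d\theta}{1+d\theta}}.$$
This is (8.7). ∎

### 8.4. Conclusion

Let $q>q_1$ and $p>q_1/(1+\theta)$. By Hölder's inequality we may assume $p<q$. Also $p>2$, since $2(1+\theta)\le2+d\theta<q_1$. Choose $q_2\in(q_1,q)$ with $q_2/(1+\theta)<p$. Choose $s\in(q_*,q_1)$ with $q_2-s/2>1+d\theta$.

Let $\mu$ be the restriction of $\nu_{q_1}$ to $\{\|\sigma\|\le\Lambda\}$. For any invertible $\rho$, let $\rho'$ be obtained by truncating the singular values of $\rho$ at $\Lambda$. Then $\Sigma_\rho\cap\{\|\sigma\|\le\Lambda\}\subset\Sigma_{2\rho'}$. The measure $\nu_{q_1}$ is homogeneous under scalar dilations, so (1.2) shows that $\mu$ satisfies the hypotheses of Lemma 8.4.

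If $|f|\le1_S$ with $S\subset[0,1]^d$, then Proposition 8.3 and Lemma 8.4 give
$$\int_{B_R}|Ef|^{q_2}\lesssim_\epsilon R^\epsilon\iint\lambda_S^{q_2-s/2}\,da\,d\mu\lesssim R^\epsilon|S|^{1+\theta}.$$
Since $p>q_2/(1+\theta)$, we can sum over the dyadic level sets of a general $f$ to get $\|Ef\|_{L^{q_2}(B_R)}\lesssim_\epsilon R^\epsilon\|f\|_p$. As $\|Ef\|_\infty\le\|f\|_p$, the same bound holds with $q_2$ replaced by $\tilde q=\max(p,q_2)<q$. Lemma 4.1 now gives (1.1). ∎

## References

[BL] J.-G. Bak and S. Lee, Restriction of the Fourier transform to a quadratic surface in $\mathbb R^n$, *Math. Z.* 247 (2004).

[Be] I. Bejenaru, The multilinear restriction estimate: a short proof and a refinement, *Math. Res. Lett.* 24 (2017).

[BBFL] J. Bennett, N. Bez, T. Flock and S. Lee, Stability of the Brascamp–Lieb constant and applications, *Amer. J. Math.* 140 (2018).

[BG] J. Bourgain and L. Guth, Bounds on oscillatory integral operators based on multilinear estimates, *Geom. Funct. Anal.* 21 (2011).

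[CMP] Z. Cao, C. Miao and Y. Pang, Sharp restriction estimates for some degenerate higher codimensional quadratic surfaces, arXiv:2404.09020.

[CV] A. Carbery and S. I. Valdimarsson, The endpoint multilinear Kakeya theorem via the Borsuk–Ulam theorem, *J. Funct. Anal.* 264 (2013); arXiv:1205.6371.

[Ch] M. Christ, On the restriction of the Fourier transform to curves: endpoint results and the degenerate case, *Trans. Amer. Math. Soc.* 287 (1985).

[DV] J. Duncan and A. Vargas, Sharp $L^4$ restriction estimates for surfaces of codimension two in $\mathbb R^5$, arXiv:2607.16113.

[GGO] S. Gan, L. Guth and C. Oh, Restriction estimates for quadratic manifolds of arbitrary codimensions, arXiv:2308.06427.

[Gr] P. Gressman, $L^p$-improving estimates for Radon-like operators and the Kakeya–Brascamp–Lieb inequality, *Adv. Math.* 387 (2021).

[GO] S. Guo and C. Oh, Fourier restriction estimates for surfaces of co-dimension two in $\mathbb R^5$, *J. Anal. Math.* 148 (2022); arXiv:2009.07244.

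[GOZZ] S. Guo, C. Oh, R. Zhang and P. Zorin-Kranich, Decoupling inequalities for quadratic forms, *Duke Math. J.* 172 (2023).

[Gu1] L. Guth, The endpoint case of the Bennett–Carbery–Tao multilinear Kakeya conjecture, *Acta Math.* 205 (2010).

[Gu2] L. Guth, A short proof of the multilinear Kakeya inequality, *Math. Proc. Cambridge Philos. Soc.* 158 (2015).

[Ma] D. Maldague, Regularized Brascamp–Lieb inequalities and an application, *Q. J. Math.* 73 (2022); arXiv:1904.06450.

[Mo] G. Mockenhaupt, *Bounds in Lebesgue spaces of oscillatory integral operators*, Habilitationsschrift, Siegen, 1996.

[Ob] D. Oberlin, A restriction theorem for a $k$-surface in $\mathbb R^n$, *Canad. Math. Bull.* 48 (2005).

[Ta] T. Tao, The Bochner–Riesz conjecture implies the restriction conjecture, *Duke Math. J.* 96 (1999).

[Wo] T. Wolff, An improved bound for Kakeya type maximal functions, *Rev. Mat. Iberoamericana* 11 (1995).

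[Zy] A. Zygmund, On Fourier coefficients and transforms of functions of two variables, *Studia Math.* 50 (1974).
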